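\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uin}{U_{\mathrm{in}}}
\newcommand{\UN}{\underline{U}^N}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary existence proof for cross-diffusion systems\\ with entropy and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lepoutre and Moussa on global weak solutions of cross-diffusion systems with a uniform entropy. We keep their time discretization, and replace the two main tools of their proof by elementary arguments on the resolvent of the Neumann Laplacian. Each time step is solved by Schauder's theorem among functions with values in an explicit simplex, which gives existence, positivity and boundedness at once. Strong compactness follows from a truncation and the compact embedding of $\mathrm{BV}$ in $\Lp^1$. No elliptic regularity, compensated compactness or Aubin--Lions lemma is used. The proof also shows that the homeomorphism hypothesis of the theorem can be dropped.
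\end{abstract}

\section{Introduction}

The model of Shigesada, Kawasaki and Teramoto \cite{SKT} describes two competing populations, each of which diffuses at a rate that is an affine function of both densities. Its global weak solutions were constructed by Chen and J\"ungel \cite{CJ} by means of a convex Lyapunov functional, called an entropy. The method has since been extended to nonlinear rates \cite{DLM,DLMT} and to more species \cite{CDJ}, and the search for entropies is still active \cite{CJZ}.

Lepoutre and Moussa \cite{LM} proved a general existence theorem for systems of the form
\[
\partial_t u_i-\Delta\big[p_i(U)u_i\big]=r_i(U)u_i,\qquad 1\le i\le I,\qquad U=(u_i)_i,
\]
on a smooth bounded domain $\Omega\subset\R^d$, with homogeneous Neumann conditions. With $A(U):=(p_i(U)u_i)_i$ and $R(U):=(r_i(U)u_i)_i$, the system reads
\begin{equation}\label{eq:sys}
\partial_tU-\Delta[A(U)]=R(U).
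\end{equation}
The purpose of this note is to give a simpler proof of their theorem.

\medskip
\noindent\textbf{Notations.} We set $Q_T:=(0,T)\times\Omega$, $\R_+:=[0,\infty)$ and $\R_+^*:=(0,\infty)$. For $X=(x_i)_i\in\R^I$ we write $|X|_1:=\sum_i|x_i|$, and $\one:=(1,\dots,1)$. Inequalities between vectors are componentwise. The Laplacian always includes the boundary condition: for $w\in\Hs^1(\Omega)$ and $g\in\Lp^2(\Omega)$,
\[
\Delta w=g\quad\text{means}\quad \int_\Omega\nabla w\cdot\nabla\varphi=-\int_\Omega g\varphi\quad\text{for all }\varphi\in\Hs^1(\Omega).
\]
An integrable function $u$ belongs to $\Hs^{-1}(\Omega)$ if $|\int_\Omega u(\varphi-\overline\varphi)|\le c\|\nabla\varphi\|_2$ for all bounded $\varphi\in\Hs^1(\Omega)$, where $\overline\varphi$ is the mean of $\varphi$. The constants $c$, $c_m$, $c_\eta$ may change from line to line, but never depend on the time step.

\subsection{Weak solutions and entropy structure}\label{sec:conv}

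The following notion comes from \cite{LM}.

\begin{definition}[Uniform entropy]
Let $\cH:(\R_+^*)^I\to\R_+$ be convex and $\mathscr C^2$, and let $M(X)$ be the symmetric part of $\D^2\cH(X)\,\D A(X)$. We call $\cH$ a \emph{uniform entropy} if there are continuous functions $f_i:\R_+^*\to\R_+^*$ such that, as symmetric matrices,
\begin{equation}\label{eq:unif}
M(X)\ge\operatorname{Diag}\big(f_i(x_i)^2\big)\qquad\text{for all }X>0.
\end{equation}
\end{definition}

The associated dissipation is
\[
\cD(U):=\langle\nabla U,M(U)\nabla U\rangle=\sum_{\ell=1}^d\big\langle\partial_\ell U,M(U)\,\partial_\ell U\big\rangle .
\]
Weak solutions may vanish and need not lie in a Sobolev space, so we must say what $\cH(U)$ and $\cD(U)$ mean for them.

On the boundary of $\R_+^I$ we set $\cH(X):=\liminf_{0<Y\to X}\cH(Y)\in[0,\infty]$. This extension is convex and lower semicontinuous, and it is the continuous extension whenever there is one. The matrix $\D^2\cH\,\D A$ is not defined on that boundary. Rather than discarding this set, we put $M(X):=\operatorname{Diag}(f_i(x_i)^2)$ there, with $f_i(0):=0$.

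Gradients are defined through truncations, as in \cite{BBGGPV}. For integers $m\ge2$ let
\[
T_m(s):=\min\{m,\max\{s,1/m\}\}.
\]
If $u\ge0$ and $T_m(u)\in\Lp^2(0,T;\Hs^1(\Omega))$ for all $m$, we set $\nabla u:=\nabla T_m(u)$ on $\{1/m<u<m\}$ and $\nabla u:=0$ on $\{u=0\}$. This is consistent because $T_m=T_m\circ T_{m+1}$, and it agrees with the usual gradient when there is one.

\subsection{Duality estimates and approximation}\label{sec:earlier}

The entropy controls oscillations, but in general it does not make $A(U)$ integrable. Integrability comes from the duality estimate of Pierre and Schmitt \cite{PS}, which here bounds $\int_{Q_T}|U|_1|A(U)|_1$. The difficulty is to approximate \eqref{eq:sys} while keeping both estimates. Desvillettes, Lepoutre, Moussa and Trescases \cite{DLMT} showed that the implicit Euler scheme does so. The proof in \cite{LM} then rests on two external results.
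\begin{itemize}
\item The first is the solvability of the scheme \cite[Theorem 2.2]{DLMT}. It uses the Leray--Schauder theorem, $\mathrm W^{2,p}$ regularity, an $\Lp^1$ bound for the fixed points of a homotopy, an elliptic estimate that upgrades this bound to $\Lp^\infty$, and a separate argument for strict positivity. The later paper \cite{DDJ} follows the same steps.
\item The second is a compensated compactness lemma \cite{Mou,ACM}, which is combined with the Minty--Browder trick to obtain almost everywhere convergence.
\end{itemize}
Other constructions exist, by entropy variables \cite{Jun} or by nonlocal regularization \cite{DM}. They require further structure and, as far as we know, do not reach the generality of \cite{LM}.

\subsection{Statement of the main theorem}

\begin{theorem}[{\cite[Theorem 1.7]{LM}}]\label{thm:main}
Let $\Omega$ be a smooth bounded domain and $T>0$. Assume that
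\begin{itemize}
\item[\textnormal{\textbf{H1}}] $p_i\in\mathscr C^0(\R_+^I)\cap\mathscr C^1((\R_+^*)^I)$ and $r_i\in\mathscr C^0(\R_+^I)$;
\item[\textnormal{\textbf{H2}}] $p_i\ge\alpha$ and $r_i\le\rho$ for some constants $\alpha,\rho>0$;
\item[\textnormal{\textbf{H3}}] $A$ is a homeomorphism of $\R_+^I$.
\end{itemize}
Let $\cH$ be a uniform entropy such that, for some $C>0$ and for $X>0$,
\begin{align}
\D\cH(X)\cdot R(X)&\le C\,(1+\cH(X)),\label{eq:HR}\\
|R(X)|_1&=o\big(|X|_1|A(X)|_1+\cH(X)\big)\quad\text{as }|X|_1\to\infty.\label{eq:growth}
\end{align}
Let $0\le\Uin\in\Lp^1(\Omega)\cap\Hs^{-1}(\Omega)$ with $\cH(\Uin)\in\Lp^1(\Omega)$. Then there is $0\le U\in\Lp^2(Q_T)$, with $A(U),R(U)\in\Lp^1(Q_T)$, such that
\begin{equation}\label{eq:weak}
-\int_\Omega\Uin\cdot\Psi(0,\cdot)=\int_{Q_T}\Big(U\cdot\partial_t\Psi+A(U)\cdot\Delta\Psi+R(U)\cdot\Psi\Big)
\end{equation}
for all $\Psi\in\mathscr C^1_c([0,T);\mathscr C^2(\overline\Omega)^I)$ with $\partial_n\Psi=0$ on $\partial\Omega$. Moreover $T_m(u_i)\in\Lp^2(0,T;\Hs^1(\Omega))$ for all $i$ and $m$, and for almost every $t\in[0,T]$,
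\begin{equation}\label{eq:ent}
\int_\Omega\big(1+\cH(U(t))\big)+\int_0^t\!\!\int_\Omega\cD(U)\le e^{Ct}\int_\Omega\big(1+\cH(\Uin)\big).
\end{equation}
\end{theorem}

\begin{remark}[About the statement]
We have corrected two misprints in the arXiv version of \cite{LM}. First, the term $U\cdot\partial_t\Psi$ is missing there from \eqref{eq:weak}. Second, the entropy estimate is printed with the first $1$ of \eqref{eq:ent} absent and with right-hand side $(1+e^{2CT})(1+\int_\Omega\cH(\Uin))$, whose second factor should be $|\Omega|+\int_\Omega\cH(\Uin)$. Indeed, take $I=1$, $p_1=r_1=1$, $\cH(x)=(x-1)^2$, $C=3$ and $\Uin=1$. Any solution has mean $e^t$, so $\int_\Omega\cH(U(t))\ge|\Omega|(e^t-1)^2$, which exceeds the printed bound when $|\Omega|$ is large.

Estimate \eqref{eq:ent} implies the corrected bound, and the printed one when $|\Omega|\le1$. These bounds even hold for \emph{every} $t\in[0,T]$ if we choose the representative of $U$ that equals $\Uin$ at the times where \eqref{eq:ent} fails.
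\end{remark}

\begin{remark}[About the hypotheses]
Section \ref{sec:H3} shows that \textbf{H3} is superfluous and that the bound $r_i\le\rho$ can be weakened.
\end{remark}

\subsection{Method of proof}

We replace both results quoted in Section \ref{sec:earlier} by direct arguments.

For the scheme, the key observation is a maximum principle for $|A(U)|_1$. At a point where this function is largest, the sum of the equations of one time step bounds $|U|_1$. This bounds $|A(U)|_1$ at that point, hence everywhere. We turn this observation into an invariant simplex for $A(U)$, so that a single application of Schauder's theorem yields a solution that is already bounded above and below.

For compactness, let $J_\eps:=(1-\eps\Delta)^{-1}$. The equation bounds $J_\eps U$ in $\mathrm{BV}(Q_T)$, and the dissipation shows that $J_\eps U$ is close to $U$ in $\Lp^1(Q_T)$. Nothing more is needed.

Several ideas are borrowed. The scheme is that of \cite{DLMT}, as is the device of adding a large multiple of $A(U)$ to both sides to preserve positivity; what we add is the upper face of the simplex. Invariant convex sets for semilinear elliptic systems go back to Weinberger \cite{Wei} and Amann \cite{Ama}. The entropy computation is that of \cite{LM}. For the duality estimate we use Pierre's argument by integration in time \cite{Pie}, followed by the absorption step of \cite{DLMT,LM}. Smoothing in space to gain regularity in time is the idea of Kruzhkov's lemma \cite{Kru}, and truncation is a standard tool for equations with $\Lp^1$ data \cite{BBGGPV}.

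Apart from measure theory and basic facts on $\Hs^1$, the proof of Theorem \ref{thm:main} uses two textbook results.
\begin{itemize}
\item \emph{Schauder's theorem} \cite[Corollary 11.2]{GT}: a continuous map from a nonempty closed convex subset of a Banach space into itself, with relatively compact range, has a fixed point.
\item \emph{Rellich's theorem}: on a bounded Lipschitz domain, the embeddings $\Hs^1\subset\Lp^2$ and $\mathrm{BV}\subset\Lp^1$ are compact (see \cite[Theorem 3.23]{AFP} for the latter).
\end{itemize}

Section \ref{sec:scheme} solves the scheme and derives the two estimates. Section \ref{sec:limit} passes to the limit and completes the proof. Section \ref{sec:H3} removes \textbf{H3}.

\section{Scheme}\label{sec:scheme}

For $\eps>0$ and $g\in\Lp^2(\Omega)$, let $J_\eps g$ be the unique $w\in\Hs^1(\Omega)$ with $w-\eps\Delta w=g$, given by the Lax--Milgram theorem. The linear operator $J_\eps$ acts on vectors componentwise. The following standard facts are proved in the appendix.

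\begin{lemma}\label{lem:J}
Let $g\in\Lp^2(\Omega)$.
\begin{itemize}
\item[\textnormal{(i)}] $J_\eps$ preserves constants and order, and $\|J_\eps g\|_1\le\|g\|_1$.
\item[\textnormal{(ii)}] $\|J_\eps g\|_2^2+\eps\|\nabla J_\eps g\|_2^2\le\|g\|_2^2$.
\item[\textnormal{(iii)}] If $g\in\Hs^1(\Omega)$, then $\|g-J_\eps g\|_2\le\sqrt\eps\,\|\nabla g\|_2$.
\item[\textnormal{(iv)}] If $g\in\Hs^1(\Omega)$ and $\Delta g\in\Lp^2(\Omega)$, then $\|J_\eps\Delta g\|_1\le\frac2\eps\|g\|_1$.
\end{itemize}
\end{lemma}

\subsection{Semi discretization}

Since $p_i>0$, we have $A(X)>0$ if and only if $X>0$. By \textbf{H3}, $A$ is therefore a bijection of $(\R_+^*)^I$. By \eqref{eq:unif}, $\D A$ is invertible there. The inverse function theorem gives
\begin{equation}\label{eq:diffeo}
A\text{ is a $\mathscr C^1$-diffeomorphism of }(\R_+^*)^I.
\end{equation}
This is our only use of \textbf{H3}.

We call a measurable function on $\Omega$ \emph{admissible} if it takes its values in a compact subset of $(\R_+^*)^I$. The Sobolev chain rule applies to the composition of an admissible $\Hs^1$ function with any $\mathscr C^1$ map on $(\R_+^*)^I$, since that map can be cut off outside a compact set.

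\begin{proposition}\label{prop:step}
Let $0<\rho\tau\le1/2$. For every admissible $V$ there is an admissible $U\in\Hs^1(\Omega)^I$ such that
\begin{equation}\label{eq:step}
U-\tau\Delta[A(U)]=V+\tau R(U).
\end{equation}
\end{proposition}

\begin{proof}
Choose $b,B>0$ with $V\ge b\one$ and $|V|_1\le B$. Define, in this order,
\begin{align*}
\beta&:=B+\max\big\{|A(X)|_1:\ X\ge0,\ |X|_1\le2B\big\},\\
L&:=1+\max\Big\{\frac{|1-\tau r_i(X)|}{p_i(X)}:\ 1\le i\le I,\ X\ge0,\ \alpha|X|_1\le\beta\Big\},\\
K&:=\Big\{W\in\R^I:\ w_i\ge\frac bL\text{ for all }i,\ \ \sum_iw_i\le\beta\Big\}.
\end{align*}
The simplex $K$ is a compact convex subset of $(\R_+^*)^I$. It is nonempty because $Ib\le B\le\beta$. For $W\in K$, put $X:=A^{-1}(W)$ and
\[
G(x,W):=W+\frac1L\big(V(x)-X+\tau R(X)\big).
\]
We claim that $G(x,W)\in K$. Since $\alpha|X|_1\le|W|_1\le\beta$ and $x_i=w_i/p_i(X)$, the choice of $L$ gives
\[
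G_i(x,W)=\Big(1-\frac{1-\tau r_i(X)}{L\,p_i(X)}\Big)w_i+\frac{v_i(x)}L\ge\frac bL .
\]
Since $\rho\tau\le1/2$, we also have
\[
\sum_iG_i(x,W)\le|W|_1+\frac1L\Big(B-\frac{|X|_1}2\Big).
\]
If $|X|_1\ge2B$, the right-hand side is at most $|W|_1\le\beta$. Otherwise $|W|_1=|A(X)|_1\le\beta-B$, and it is again at most $\beta$. This proves the claim.

Let $\mathcal K$ be the closed convex set of those $W\in\Lp^2(\Omega)^I$ with values in $K$, and let
\[
\Lambda(W):=J_{\tau/L}\big[G(\cdot,W(\cdot))\big].
\]
By Lemma \ref{lem:J}(i), $J_{\tau/L}$ preserves the inequalities that define $K$, so $\Lambda$ maps $\mathcal K$ into itself. It is continuous by dominated convergence and Lemma \ref{lem:J}(ii). By (ii) again, its range is bounded in $\Hs^1$, hence relatively compact in $\Lp^2$. Schauder's theorem gives a fixed point $W\in\mathcal K\cap\Hs^1(\Omega)^I$. By \eqref{eq:diffeo}, $U:=A^{-1}(W)$ is admissible and lies in $\Hs^1(\Omega)^I$. Finally, the fixed point equation $W-\frac\tau L\Delta W=G(\cdot,W)$ is \eqref{eq:step}.
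\end{proof}

Let $\tau:=T/N$, with $N$ so large that $\tau\max(\rho,C)\le1/2$. We start from
\[
U^0:=(1-\theta_N)\Uin+\theta_N\one,\qquad\theta_N:=\min\Big\{1,\frac{1+|\Uin|_1}N\Big\}.
\]
Its components lie in $[1/N,N+1]$, so it is admissible. By convexity, $\cH(U^0)\le\cH(\Uin)+\theta_N\cH(\one)$. As $\theta_N\to0$ almost everywhere, dominated convergence gives the last two of the properties
\begin{equation}\label{eq:init}
U^0\le\Uin+\one,\qquad U^0\to\Uin\ \text{ in }\Lp^1(\Omega),\qquad\limsup_{N\to\infty}\int_\Omega\cH(U^0)\le\int_\Omega\cH(\Uin).
\end{equation}
Proposition \ref{prop:step} now yields admissible functions $U^1,\dots,U^N\in\Hs^1(\Omega)^I$ with
\begin{equation}\label{eq:scheme}
\frac{U^k-U^{k-1}}\tau=\Delta[A(U^k)]+R(U^k).
\end{equation}
We define the step function $\UN(t):=U^k$ for $t\in((k-1)\tau,k\tau]$ and $0\le k\le N$.

\subsection{Entropy estimate}

\begin{lemma}\label{lem:ent}
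For $0<t\le T$,
\begin{equation}\label{eq:entN}
\int_\Omega\big(1+\cH(\UN(t))\big)+\int_0^t\!\!\int_\Omega\cD(\UN)\le(1-C\tau)^{-\lceil t/\tau\rceil}\int_\Omega\big(1+\cH(U^0)\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $S_k:=\int_\Omega(1+\cH(U^k))+\tau\sum_{j=1}^k\int_\Omega\cD(U^j)$, and test \eqref{eq:scheme} with $\D\cH(U^k)\in\Hs^1(\Omega)^I$. Convexity gives $\D\cH(U^k)\cdot(U^k-U^{k-1})\ge\cH(U^k)-\cH(U^{k-1})$. By the chain rule, the diffusion term contributes $-\int_\Omega\cD(U^k)$. With \eqref{eq:HR} we get $S_k-S_{k-1}\le C\tau S_k$, hence $S_k\le(1-C\tau)^{-k}S_0$.
\end{proof}

\subsection{Duality estimate}

\begin{lemma}\label{lem:dual}
We have $\int_{Q_T}|\UN|_1\,|A(\UN)|_1\le c$.
\end{lemma}

\begin{proof}
Let $\sigma_k:=|U^k|_1$, $a_k:=|A(U^k)|_1$ and $\lambda:=1-\rho\tau$. Adding the components of \eqref{eq:scheme} gives $\lambda\sigma_k\le\sigma_{k-1}+\tau\Delta a_k$. We multiply by $\lambda^{k-1}$ and sum:
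\[
\lambda^k\sigma_k-\Delta z_k\le\sigma_0,\qquad\text{where }z_k:=\tau\sum_{j=1}^k\lambda^{j-1}a_j,\quad z_0:=0.
\]
Multiply this by $z_k-z_{k-1}=\tau\lambda^{k-1}a_k\ge0$, integrate over $\Omega$, and sum over $1\le k\le N$. Since $\nabla z_k\cdot\nabla(z_k-z_{k-1})\ge\frac12(|\nabla z_k|^2-|\nabla z_{k-1}|^2)$ and $\lambda^{2k-1}\ge\lambda^{2N}\ge e^{-4\rho T}$, we obtain
\[
e^{-4\rho T}\int_{Q_T}|\UN|_1|A(\UN)|_1+\frac12\|\nabla z_N\|_2^2\le\int_\Omega\sigma_0z_N .
\]
The function $z_N\in\Hs^1(\Omega)$ is bounded and nonnegative, and $\sigma_0\le|\Uin|_1+I\in\Lp^1\cap\Hs^{-1}$. Hence, for some $c_0>0$ that depends only on $\Uin$, $I$ and $\Omega$,
\[
\int_\Omega\sigma_0z_N\le c_0\Big(\|\nabla z_N\|_2+\int_\Omega z_N\Big)\le\frac12\|\nabla z_N\|_2^2+\frac{c_0^2}2+c_0\int_{Q_T}|A(\UN)|_1 .
\]
For every $\eta>0$ we have $|A(X)|_1\le\eta|X|_1|A(X)|_1+c_\eta$ on $\R_+^I$, because $A$ is bounded on $\{|X|_1\le1/\eta\}$. Taking $\eta:=e^{-4\rho T}/(2c_0)$, we absorb the last integral into the left-hand side.
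\end{proof}

\section{Passing to the limit}\label{sec:limit}

Let $\Phi(X):=|X|_1|A(X)|_1+\cH(X)$. Lemmas \ref{lem:ent} and \ref{lem:dual}, with \eqref{eq:init}, give
\begin{equation}\label{eq:bounds}
\int_{Q_T}\Phi(\UN)+\int_{Q_T}\cD(\UN)\le c .
\end{equation}
Since $\Phi(X)\ge\alpha|X|_1^2$, the sequence $(\UN)_N$ is bounded in $\Lp^2(Q_T)$. Both $A$ and $R$ are bounded on bounded sets, and both are $o(\Phi)$ at infinity, by the definition of $\Phi$ and by \eqref{eq:growth}. Thus $|A|_1+|R|_1\le\eta\Phi+c_\eta$ on $(\R_+^*)^I$ for every $\eta>0$, and
\begin{equation}\label{eq:equi}
(A(\UN))_N\text{ and }(R(\UN))_N\text{ are bounded and equi-integrable in }\Lp^1(Q_T).
\end{equation}
Finally, each $f_i$ has a positive minimum on $[1/m,m]$. So \eqref{eq:unif} and \eqref{eq:bounds} give, with $T_m$ acting componentwise,
\begin{equation}\label{eq:trunc}
\|\nabla T_m(\UN)\|_{\Lp^2(Q_T)}\le c_m .
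\end{equation}

\subsection{Compactness}

\begin{proposition}\label{prop:comp}
The sequence $(\UN)_N$ is relatively compact in $\Lp^1(Q_T)$.
\end{proposition}

\begin{proof}
Fix $i$ and let $u$ be the $i$-th component of $\UN$. We apply $J_\eps$ at each time. For $s\ge0$ we have $|s-T_m(s)|\le(1+s^2)/m$. By Lemma \ref{lem:J}(i) and (iii), the $\Lp^2$ bound and \eqref{eq:trunc},
\[
\|u-J_\eps u\|_{\Lp^1(Q_T)}\le2\|u-T_m(u)\|_{\Lp^1(Q_T)}+\|T_m(u)-J_\eps T_m(u)\|_{\Lp^1(Q_T)}\le\frac cm+c_m\sqrt\eps .
\]
Choosing first $m$ and then $\eps$, we make this as small as we like, uniformly in $N$.

Now fix $\eps$. By Lemma \ref{lem:J}(ii), $J_\eps u$ and $\nabla J_\eps u$ are bounded in $\Lp^2(Q_T)$. The time derivative of the step function $J_\eps u$ is a measure on $Q_T$. By \eqref{eq:scheme} and Lemma \ref{lem:J}(i) and (iv), its total mass is
\[
\sum_{k=2}^N\big\|J_\eps(u_i^k-u_i^{k-1})\big\|_{\Lp^1(\Omega)}\le\frac2\eps\|A_i(\UN)\|_{\Lp^1(Q_T)}+\|R_i(\UN)\|_{\Lp^1(Q_T)},
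\]
which is bounded by \eqref{eq:equi}. So the functions $J_\eps u$ are bounded in $\mathrm{BV}(Q_T)$, hence relatively compact in $\Lp^1(Q_T)$.

The functions $u$ therefore lie within any prescribed distance of a compact subset of $\Lp^1(Q_T)$. They form a totally bounded set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Along a subsequence, $\UN\to U\ge0$ in $\Lp^1(Q_T)$ and almost everywhere, and $U\in\Lp^2(Q_T)$ by Fatou's lemma. By continuity, \eqref{eq:equi} and Vitali's theorem, $A(\UN)\to A(U)$ and $R(\UN)\to R(U)$ in $\Lp^1(Q_T)$.

\medskip
\noindent\emph{Weak formulation.} Extend the test function $\Psi$ by $0$ for $t\ge T$. We test \eqref{eq:scheme} with $\Psi(t,\cdot)$ for $t\in((k-1)\tau,k\tau]$, use Green's formula, integrate over $(0,T)$, and move the time shift onto $\Psi$. This gives
\[
-\frac1\tau\int_0^\tau\!\!\int_\Omega U^0\cdot\Psi=\int_{Q_T}\Big(\UN\cdot\frac{\Psi(t+\tau)-\Psi(t)}\tau+A(\UN)\cdot\Delta\Psi+R(\UN)\cdot\Psi\Big).
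\]
The difference quotient converges uniformly to $\partial_t\Psi$, and $U^0\to\Uin$ in $\Lp^1(\Omega)$. Letting $N\to\infty$ gives \eqref{eq:weak}.

\medskip
\noindent\emph{Entropy inequality.} By \eqref{eq:init}, the upper limit of the right-hand side of \eqref{eq:entN} is at most the right-hand side of \eqref{eq:ent}. For almost every $t$ we have $\UN(t)\to U(t)$ almost everywhere in $\Omega$. Since $\cH$ is nonnegative and lower semicontinuous, Fatou's lemma gives $\int_\Omega\cH(U(t))\le\liminf_N\int_\Omega\cH(\UN(t))$.

It remains to treat the dissipation. By \eqref{eq:trunc}, $T_m(U)\in\Lp^2(0,T;\Hs^1(\Omega))$ and $\nabla T_m(\UN)\rightharpoonup\nabla T_m(U)$ in $\Lp^2(Q_T)$. Take a continuous function $\chi_m:\R_+\to[0,1]$ that vanishes outside $(1/m,m)$ and equals $1$ on $[2/m,m/2]$. Set $\pi_m(X):=\prod_i\chi_m(x_i)$ and
\[
M_m(X):=\pi_m(X)M(X)+(1-\pi_m(X))\operatorname{Diag}\big(\chi_m(x_i)f_i(x_i)^2\big).
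\]
This matrix is continuous and bounded on $\R_+^I$, and $0\le M_m\le M$ by \eqref{eq:unif}. Its $i$-th row and column vanish unless $1/m<x_i<m$. Therefore
\[
\langle\nabla U,M_m(U)\nabla U\rangle=\big|M_m(U)^{1/2}\,\nabla T_m(U)\big|^2,
\]
and likewise for $\UN$. The matrices $M_m(\UN)^{1/2}$ are uniformly bounded and converge almost everywhere, so
\[
M_m(\UN)^{1/2}\,\nabla T_m(\UN)\rightharpoonup M_m(U)^{1/2}\,\nabla T_m(U)\quad\text{in }\Lp^2(Q_T).
\]
Weak lower semicontinuity of the norm gives, for every $t$,
\[
\int_0^t\!\!\int_\Omega\langle\nabla U,M_m(U)\nabla U\rangle\le\liminf_{N\to\infty}\int_0^t\!\!\int_\Omega\cD(\UN).
\]
For each $X\in\R_+^I$ we have $M_m(X)=M(X)$ once $m$ is large. By Fatou's lemma, the left-hand side can thus be replaced by $\int_0^t\int_\Omega\cD(U)$. This proves \eqref{eq:ent} and completes the proof. \qed

\section{Application: removing \textbf{H3}}\label{sec:H3}

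In \cite[Section 4.2]{LM}, \textbf{H3} is checked for pressures and entropies with separate variables, by studying $A$ on each face of $\R_+^I$. Our proof never inverts $A$ on these faces, so no such verification is needed.

\begin{proposition}
Theorem \ref{thm:main} holds without \textnormal{\textbf{H3}}. Moreover, the bounds $r_i\le\rho$ may be replaced by the single bound $\sum_ir_i(X)x_i\le\rho|X|_1$ on $\R_+^I$.
\end{proposition}

\begin{proof}
The upper bound on the $r_i$ was used only in Proposition \ref{prop:step} and Lemma \ref{lem:dual}, each time after adding the components. This proves the second assertion, which was anticipated in \cite[Remark 1.8]{LM}.

For the first, we must derive \eqref{eq:diffeo} from the other hypotheses. We repeat the argument of \cite[Proposition 4.5]{LM}. If $A(X)\in[\delta,1/\delta]^I$, then $x_i\le1/(\alpha\delta)$ for all $i$. By continuity, $p_i(X)\le P$ for some $P=P(\delta)$, and so $x_i\ge\delta/P$. Hence $A$ is a proper map of $(\R_+^*)^I$ into itself. Its Jacobian matrix is invertible by \eqref{eq:unif}. By Hadamard's theorem \cite{Gor}, a proper $\mathscr C^1$ map of $\R^I$ into itself with everywhere invertible Jacobian matrix is a diffeomorphism. We apply this to $\ln\circ A\circ\exp$, with $\ln$ and $\exp$ taken componentwise.
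\end{proof}

\section{Conclusion}

The Laplace form of \eqref{eq:sys} does most of the work. Adding the equations gives a maximum principle for each time step and the duality estimate for the whole evolution. Applying the resolvent gives regularity in time. The entropy serves to invert $A$, to bound the gradients of the truncations, and to control the reaction term. As in \cite{LM}, the continuity of the $p_i$ up to the boundary of $\R_+^I$ is used throughout, and the method says nothing about uniqueness.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:J}]
The function $w:=J_\eps g$ is characterized by
\[
\int_\Omega w\varphi+\eps\int_\Omega\nabla w\cdot\nabla\varphi=\int_\Omega g\varphi\qquad\text{for all }\varphi\in\Hs^1(\Omega).
\]
(i) Constants are clearly preserved. If $g\ge0$, the choice $\varphi=\min(w,0)$ shows that $w\ge0$. The choice $\varphi=1$ shows that $J_\eps$ preserves integrals. Hence $\|J_\eps g\|_1\le\int_\Omega J_\eps|g|=\|g\|_1$.

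\noindent(ii) The choice $\varphi=w$ gives $\|w\|_2^2+\eps\|\nabla w\|_2^2\le\|g\|_2\|w\|_2$, and in particular $\|w\|_2\le\|g\|_2$.

\noindent(iii) The choice $\varphi=w-g$ gives $\|w-g\|_2^2=\eps\int_\Omega\nabla w\cdot(\nabla g-\nabla w)\le\frac\eps4\|\nabla g\|_2^2$.

\noindent(iv) We have $g=J_\eps(g-\eps\Delta g)$, that is, $\eps J_\eps\Delta g=J_\eps g-g$. We conclude by (i).
\end{proof}

\end{document}
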